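\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{\bf Counting the conjugacy classes of a given finite order\\ in the Cremona group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Blanc, the elements of order $n$ of the plane Cremona group form infinitely many conjugacy classes when $n$ is $3$, $5$ or even, three classes when $n=9$, nine when $n=15$, and a single class for every other $n$. We give a short proof. The infinite families are diagonal maps on explicit surfaces. The exceptional orders $9$ and $15$ come from one observation on monomials, and the exceptional classes are separated by an eigenvalue along a fixed curve. Neither Galois cohomology nor the factorisation of birational maps into elementary links is used.
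\end{abstract}

\section{Introduction}

A \emph{birational transformation} of a complex surface is a rational self-map which admits a rational inverse. Those of the projective plane $\PP^2$ form the \emph{Cremona group}. This note is concerned with the following problem.

\begin{question}\label{Q}
Into how many conjugacy classes do the elements of order $n$ of the Cremona group fall?
\end{question}

Write $\zeta_n=e^{2\pi\sqrt{-1}/n}$. One class is always present, that of the map given in affine coordinates by
$$\alpha_n:(x,y)\mapsto(x,\zeta_ny).$$
Beauville and Blanc \cite{BeB} showed that it contains every linear automorphism of order $n$.

The case of involutions goes back to Bertini, and received a complete treatment from Bayle and Beauville \cite{BaB}. The other prime orders were settled by de Fernex \cite{deF}, with a complement in \cite{BeB}. Blanc \cite{Bl07} then answered Question~\ref{Q} for all $n$, by the two results below.

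\begin{theorem}[Blanc]\label{T1}
If $n$ is even or $n\in\{3,5\}$, the Cremona group has infinitely many conjugacy classes of elements of order $n$.
\end{theorem}

\begin{theorem}[Blanc]\label{T2}
Let $n\notin\{3,5\}$ be odd. The elements of order $n$ of the Cremona group form exactly three conjugacy classes if $n=9$, exactly nine if $n=15$, and exactly one in all other cases.
\end{theorem}

Both statements can also be extracted from the much longer classification of all elements of finite order \cite{DI,Bl11}. Our purpose is to prove them more simply. As in \cite{Bl07}, we start from the existence of equivariant minimal models and from textbook facts on Del Pezzo surfaces. The three substantial steps of that paper are replaced as follows.
\begin{itemize}
\item Elements of arbitrary even order were obtained there from the surjectivity of a norm map, through Tsen's theorem and Galois cohomology. Here they are diagonal automorphisms of the surfaces $w^2-zy^2=1-z^k$ (Example~\ref{Eeven}).
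\item Del Pezzo surfaces of degree $3$ and $1$ were handled there by a long case analysis, involving normal forms for elements of order $3$ and the automorphism groups of several special surfaces. Here each degree takes a short computation with four eigenvalues, based on the same lemma (Lemma~\ref{Ldiag} and Proposition~\ref{Pmain}).
\item The non-linearisable classes of order $9$ and $15$ were separated there by factorising equivariant birational maps into elementary links. Here it suffices to look at the derivative along a fixed curve (Lemma~\ref{Lfix}).
\end{itemize}

\begin{remark}
Several ingredients are borrowed. Non-rational fixed curves are the classical invariant of the subject \cite{BaB,deF}. The normal eigenvalue along them is an elementary case of the invariants of Kontsevich, Pestun and Tschinkel \cite{KPT}, which are computed on surfaces in \cite{HKT}. The method of following the monomials forced by smoothness is used by Gonz\'alez-Aguilera and Liendo \cite{GL}, for hypersurfaces of degree $d$ and orders prime to $d(d-1)$; see \cite{LP} for weighted hypersurfaces. The examples of order $3$, $5$, $9$ and $15$ are known \cite{deF,Bl07,DI,Bl11}, and the treatment of singular fibres in Proposition~\ref{Pred} is that of \cite{Bl07}. Whatever we need of these ingredients is proved below.
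\end{remark}

\section{Rational surfaces and fixed curves}\label{Sec2}

All surfaces are smooth, irreducible and defined over $\C$. A birational transformation of a rational surface $S$ determines a conjugacy class of the Cremona group, by transport along any birational map $S\dashrightarrow\PP^2$. We call two transformations \emph{birationally conjugate} if they determine the same class.

A \emph{Del Pezzo surface} is a projective surface $S$ with $-K_S$ ample, and its \emph{degree} is $d=K_S^2$. We use the following standard facts (see \cite[Chapter 8]{Dol} and \cite[Theorem III.3.5]{Kol}).

\begin{itemize}
\item[(A)] The surface $S$ is rational, $1\le d\le9$, and $\rk\Pic(S)=10-d$. If $d=9$, then $S=\PP^2$. If $d=7$, then $S$ has exactly three $(-1)$-curves, which form a chain. If $d=5$, then $\Aut(S)$ is the symmetric group on five letters.
\item[(B)] If $d=3$ or $d=1$, the ring $R=\bigoplus_{m\ge0}H^0(S,-mK_S)$ has the form $\C[w,x,y,z]/(F)$. It presents $S$ as a cubic in $\PP^3$ if $d=3$, and as a hypersurface of degree $6$ in $\PP(3,1,1,2)$ if $d=1$. Conversely, a polynomial $F$ of one of these two types with no critical point in $\C^4\setminus\{0\}$ defines a Del Pezzo surface.
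\end{itemize}

The condition on critical points always holds for the polynomial $F$ attached to $S$. Indeed, such a point would lie on the cone $\operatorname{Spec}R=\{F=0\}$ by Euler's relation, and this cone is smooth outside its vertex, being a $\C^*$-bundle over $S$.

\medskip

Let $\varphi\ne\mathrm{id}$ be a birational transformation of finite order of a projective surface. We say that $\varphi$ \emph{fixes} an irreducible curve $\Gamma$ if $\varphi(p)=p$ for a general point $p\in\Gamma$. The number $\mu=\det(d_p\varphi)$ is then a root of unity, hence independent of $p$. We call it the \emph{multiplier} of $\varphi$ along $\Gamma$. If $\Gamma$ has a local equation $t$ with $t\circ\varphi=ct$ for a constant $c$, then $\mu=c$. We set
$$N(\varphi)=\big\{([\Gamma],\mu)\ \big|\ \Gamma\text{ is a non-rational curve fixed by }\varphi,\text{ with multiplier }\mu\big\},$$
where $[\Gamma]$ is the birational class of $\Gamma$. For an affine surface, $N(\varphi)$ is computed on a smooth completion.

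\begin{lemma}[Invariance of the multiplier]\label{Lfix}
The set $N(\varphi)$ is finite and invariant under birational conjugation. It is empty if $\varphi$ is a linear automorphism of $\PP^2$.
\end{lemma}

\begin{proof}
The fixed points of $\varphi$ lie in a proper closed subset, which gives finiteness. A birational map $\psi$ between projective surfaces is composed of blow-ups of points and their inverses, whose exceptional curves are rational. It therefore induces a bijection between the non-rational irreducible curves of the two surfaces, and is a local isomorphism at a general point $p$ of each. So $\varphi$ fixes such a curve $\Gamma$ if and only if $\psi\varphi\psi^{-1}$ fixes $\psi(\Gamma)$, and in that case $d_p\psi$ conjugates the two differentials. Finally, a curve fixed by a non-trivial linear automorphism is a line.
\end{proof}

\section{Orders $3$, $5$ and even orders -- The proof of Theorem \ref{T1}}

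We begin with two families of examples.

\begin{example}[Orders $3$ and $5$, after \cite{deF}]\label{E35}
Let $E$ be any elliptic curve, written as $w^2=z^3+az+b$. Consider the surfaces
$$\begin{array}{lrcll}
n=3:& xw^2&=&z^3+ax^2z+bx^3+y^3&\text{in }\PP^3,\\[2pt]
n=5:& w^2&=&z^3+ax^4z+bx^6+xy^5&\text{in }\PP(3,1,1,2).
\end{array}$$
In the chart $x=1$ the equation reads $w^2=z^3+az+b+y^n$. A singular point there would satisfy $y=0$ and be singular on $E$, so there is none. For $x=0$, the partial derivatives vanish simultaneously only when $w=y=z=0$. Both surfaces are thus Del Pezzo, hence rational. The automorphism $y\mapsto\zeta_ny$ has order $n$ and fixes the curve $y=0$, which is a copy of $E$.
\end{example}

\begin{example}[Even orders]\label{Eeven}
Let $n$ be even and let $k\ge4$ be a multiple of $n$. The equation
$$w^2-zy^2=1-z^k$$
defines a smooth irreducible surface $X_k\subset\C^3$, on which
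$$\varphi_k:(w,y,z)\mapsto(w,\ \zeta_ny,\ \zeta_n^{-2}z)$$
is an automorphism of order $n$. Its power $\varphi_k^{n/2}$ is $(w,y,z)\mapsto(w,-y,z)$. This involution fixes the curve $y=0$, $w^2=1-z^k$, whose genus is $k/2-1\ge 1$.

To see that $X_k$ is rational, write $1-z^k=\prod_j(1-c_j^2z)$ and define polynomials $P,Q$ by $\prod_j(1+c_jt)=P(t^2)+tQ(t^2)$. Multiplying this identity by the one obtained from $t\mapsto-t$ gives
$$P(z)^2-zQ(z)^2=1-z^k.$$
The equation of $X_k$ is thus that of a smooth conic over $\C(z)$ with the rational point $(w,y)=(P,Q)$. Projection from this point shows that $\C(X_k)$ is purely transcendental over $\C(z)$.
\end{example}

\begin{proof}[Proof of Theorem \ref{T1}]
For $n=3$ or $5$, Example~\ref{E35} shows that every elliptic curve appears in $N(\varphi)$ for some $\varphi$ of order $n$. For $n$ even, Example~\ref{Eeven} shows that curves of arbitrarily large genus appear in the sets $N(\varphi^{n/2})$, with $\varphi$ of order $n$. By Lemma~\ref{Lfix}, finitely many conjugacy classes would account for only finitely many birational classes of curves.
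\end{proof}

\section{Odd orders $\ge7$ -- The proof of Theorem \ref{T2}}

Our starting point is the general theorem on equivariant minimal models, due to Manin and Iskovskikh \cite{Man,Isk} (see also \cite[\S3]{DI}, and \cite[Theorem 1.4]{dFE} for the passage from a birational map to an automorphism).

\begin{proposition}\label{Pmin}
Every element of finite order of the Cremona group is birationally conjugate to an automorphism $g$ of a projective rational surface $S$ such that no $g$-orbit of $(-1)$-curves consists of pairwise disjoint curves, and such that one of the following holds:
\begin{itemize}
\item $S$ is a Del Pezzo surface and $\rk\Pic(S)^g=1$;
\item $g$ permutes the fibres of a conic bundle $S\to\PP^1$, that is, of a morphism each fibre of which is either a smooth rational curve or a pair of $(-1)$-curves meeting at one point.
\end{itemize}
\end{proposition}

We first dispose of all surfaces except those described in (B).

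\begin{proposition}\label{Plin}
Let $g$ be an automorphism of finite order $n$, either of $\PP^2$, or of a Hirzebruch surface $\mathbb{F}_k\to\PP^1$ whose fibres it permutes. Then $g$ is birationally conjugate to $\alpha_n$.
\end{proposition}

\begin{proof}
We claim that $g$ is diagonal on some invariant open set $\C^2$. This is clear for $\PP^2$. On $\mathbb{F}_k$ there is an invariant section: the negative one if $k>0$, and an invariant fibre of the other ruling if $k=0$. Choose a coordinate $x$ on the base in which $g$ acts by $x\mapsto ax$. The complement of the section and of the fibre $x=\infty$ is a plane $\C^2$, on which $g(x,y)=(ax,by+p(x))$ with $b\in\C^*$ and $p\in\C[x]$. Having finite order, $g$ acts diagonalisably on $\C y\oplus\C[x]$, so it has an eigenvector $y+q(x)$. Taking this as second coordinate proves the claim.

We finish with monomial maps, as in \cite{BeB}. We have $g(x,y)=(\zeta_n^ix,\zeta_n^jy)$, where $i$ and $j$ together generate $\Z/n\Z$. Conjugation by $(x,y)\mapsto(y,x)$ exchanges $i$ and $j$, and conjugation by $(x,y)\mapsto(x,xy)$ replaces $(i,j)$ by $(i,i+j)$. By Euclid's algorithm these operations lead to a pair $(u,0)$, with $u$ invertible modulo $n$. From there they lead to $(u,1)$, and then to $(0,1)$.
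\end{proof}

\begin{proposition}\label{Pred}
An element of odd order $n\ge7$ of the Cremona group is birationally conjugate to $\alpha_n$ or to an automorphism of a Del Pezzo surface of degree $3$ or $1$.
\end{proposition}

\begin{proof}
Take $(S,g)$ as in Proposition~\ref{Pmin}. Suppose that $g$ permutes the fibres of a conic bundle. As $n$ is odd, no power of $g$ exchanges the two components of a singular fibre. The orbit of such a component would thus consist of disjoint $(-1)$-curves. Hence there is no singular fibre, $S$ is a Hirzebruch surface, and Proposition~\ref{Plin} applies.

Suppose now that $S$ is a Del Pezzo surface of degree $d$ with $\rk\Pic(S)^g=1$. On $\Pic(S)\otimes\mathbb{R}$, the eigenvalue $1$ of $g$ is simple. The other eigenvalues are non-real, since $n$ is odd, and come in conjugate pairs. So $10-d$ is odd, and $d$ is odd. We now use (A). If $d=9$, Proposition~\ref{Plin} applies. The degree is not $7$, since the middle curve of the chain would be an invariant $(-1)$-curve. It is not $5$, since a permutation of five letters has order at most $6$.
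\end{proof}

Each of the two remaining degrees carries an example.

\begin{example}[Order $9$]\label{E9}
Let $S_9\subset\PP^3$ be the cubic surface
$$w^3+x^2y+y^2z+z^2x=0.$$
A critical point of this polynomial satisfies $w=0$, $x^2=-2yz$, $y^2=-2zx$ and $z^2=-2xy$. The product of the last three equations gives $xyz=0$, and then $x=y=z=0$. So $S_9$ is a Del Pezzo surface. It admits the automorphism of order $9$
$$\rho:(w:x:y:z)\mapsto(w:\zeta_9x:\zeta_9^{-2}y:\zeta_9^4z).$$
\end{example}

\begin{example}[Order $15$]\label{E15}
Let $S_{15}\subset\PP(3,1,1,2)$ be the Del Pezzo surface
$$w^2=z^3+x^6+xy^5,$$
which is the case $n=5$, $(a,b)=(0,1)$ of Example~\ref{E35}. For each of the eight pairs $(\beta,\gamma)$, where $\beta$ is a primitive fifth root and $\gamma$ a primitive cube root of unity, it admits the automorphism of order $15$
$$\theta_{\beta,\gamma}:(w:x:y:z)\mapsto(w:x:\beta y:\gamma z).$$
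\end{example}

The next lemma will show that there are no others. Let $U\subset\C^*$ be the group of roots of unity of odd order. Squaring is a bijection of $U$, and every element of $U$ has a cube root in $U$.

\begin{lemma}[Invariant monomials]\label{Ldiag}
Let $g$ be an automorphism of odd order of a Del Pezzo surface of degree $3$ or $1$.
\begin{itemize}
\item[\rm(i)] The presentation {\rm(B)} can be chosen so that $g$ is $(w:x:y:z)\mapsto(\lambda_ww:\lambda_xx:\lambda_yy:\lambda_zz)$, where the $\lambda_u$ lie in $U$ and every monomial of $F$ is invariant under the substitution $u\mapsto\lambda_uu$ of the four variables.
\item[\rm(ii)] In any presentation {\rm(B)}, and for each variable $u$, the polynomial $F$ contains a monomial $u^ev$, where $v$ is a variable, possibly equal to $u$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The automorphism $g$ acts with odd order on the graded ring $R$. We may therefore take the four generators to be eigenvectors, with eigenvalues $\lambda_u\in U$. The substitution preserves the ideal $(F)$, so it multiplies $F$ by some $c\in U$. For $t\in U$, the \emph{rescaling} $\lambda_u\mapsto t^{\deg u}\lambda_u$ does not change $g$, and multiplies $c$ by $t^{\deg F}$. As $\deg F$ is $3$ or $6$, we can arrange that $c=1$.

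(ii) At the point of $\C^4$ where $u=1$ and the other variables vanish, some derivative $\partial F/\partial v$ is non-zero.
\end{proof}

Note that a further rescaling by a cube root of unity preserves (i).

\begin{proposition}\label{Pmain}
Let $g$ be an automorphism of odd order $\ge7$ of a Del Pezzo surface $S$ of degree $d\in\{3,1\}$. If $d=3$, the pair $(S,g)$ is isomorphic to $(S_9,\rho)$ or to $(S_9,\rho^{-1})$. If $d=1$, it is isomorphic to one of the pairs $(S_{15},\theta_{\beta,\gamma})$.
\end{proposition}

\begin{proof}
We take coordinates as in Lemma~\ref{Ldiag}(i).

\medskip\noindent$\bullet$ \emph{Degree $3$.}
For each variable $u$, some monomial $u^2v$ occurs in $F$, whence $\lambda_v=\lambda_u^{-2}$. The map $\lambda\mapsto\lambda^{-2}$, which is injective on $U$, therefore permutes the set $\Lambda=\{\lambda_w,\lambda_x,\lambda_y,\lambda_z\}$. If $\lambda$ lies in a cycle of length $1$, $2$, $3$ or $4$, then respectively
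$$\lambda^3=1,\qquad\lambda^3=1,\qquad\lambda^9=1,\qquad\lambda^{15}=1.$$
As $g^3\ne\mathrm{id}$, some $\lambda$ lies in a cycle of length $3$ or $4$. The ratios of the elements of this cycle are powers of $\lambda^3$, because $-2\equiv1\pmod3$. If the cycle were all of $\Lambda$, we would thus have $g^3=\mathrm{id}$ or $g^5=\mathrm{id}$. So the cycle has length $3$, and $\Lambda$ has a fourth element, which is a cube root of unity. After rescaling this element to $1$ and permuting the variables, we get
$$(\lambda_w,\lambda_x,\lambda_y,\lambda_z)=(1,\lambda,\lambda^{-2},\lambda^4),$$
with $\lambda$ a primitive ninth root of unity. These six roots form two cycles, those of $\zeta_9$ and $\zeta_9^{-1}$. Permuting $x,y,z$ cyclically, we may assume that $\lambda=\zeta_9^{\pm1}$.

A cubic monomial $w^hx^iy^jz^k$ is invariant if and only if $9$ divides $i-2j+4k=3-h-3(j-k)$. This means that $h=3$, or that $h=0$ and $j-k\equiv1\pmod 3$. The invariant monomials are therefore
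$$w^3,\quad x^2y,\quad y^2z,\quad z^2x.$$
All four occur in $F$, by Lemma~\ref{Ldiag}(ii). Their exponent vectors are linearly independent, so a diagonal change of coordinates gives them any prescribed non-zero coefficients. Hence $(S,g)\cong(S_9,\rho^{\pm1})$.

\medskip\noindent$\bullet$ \emph{Degree $1$.}
By Lemma~\ref{Ldiag}(ii), the polynomial $F$ contains $w^2$, $z^3$, and a monomial from each of the lists
$$x^6,\ x^4z,\ x^3w,\ x^5y\qquad\text{and}\qquad y^6,\ y^4z,\ y^3w,\ y^5x.$$
In particular $\lambda_w=1$ and $\lambda_z^3=1$. For $u\in\{x,y\}$, the presence of one of $u^6,u^4z,u^3w$ gives $\lambda_u^{12}=1$, that is, $\lambda_u^3=1$.

As $g^3\ne\mathrm{id}$, we may assume that $\lambda_y^3\ne1$, exchanging $x$ and $y$ if necessary. Then $y^5x$ occurs, and $\lambda_x=\lambda_y^{-5}$. The monomial $x^5y$ cannot occur, for it would give $\lambda_y^{24}=1$, that is, $\lambda_y^3=1$. Hence $\lambda_x^3=1$, and we rescale so that $\lambda_x=1$. We now have
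$$\lambda_w=\lambda_x=1,\qquad\lambda_y^5=1,\qquad\lambda_z^3=1.$$
Neither $\lambda_y$ nor $\lambda_z$ equals $1$, since $g$ has order at least $7$. The invariant monomials of degree $6$ are therefore
$$w^2,\quad wx^3,\quad x^6,\quad xy^5,\quad z^3.$$
Completing the square in $w$ removes $wx^3$ without changing the form of $g$. The other four monomials then occur, by Lemma~\ref{Ldiag}(ii). A diagonal change of coordinates gives, as before, $(S,g)\cong(S_{15},\theta_{\lambda_y,\lambda_z})$.
\end{proof}

It only remains to count.

\begin{proof}[Proof of Theorem \ref{T2}]
The case $n=1$ is trivial, so let $n\ge7$ be odd. By Propositions~\ref{Pred} and~\ref{Pmain}, an element of order $n$ is birationally conjugate to $\alpha_n$, or to $\rho^{\pm1}$ (and then $n=9$), or to one of the eight maps $\theta_{\beta,\gamma}$ (and then $n=15$). We show that these representatives are pairwise non-conjugate, by applying Lemma~\ref{Lfix} to their powers. Recall that $N$ is empty for every non-trivial power of $\alpha_n$.

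\emph{Order $9$.} The map $\rho^3$ is $(w:x:y:z)\mapsto(\zeta_3^{-1}w:x:y:z)$. Its fixed locus on $S_9$ is the smooth plane cubic $\Gamma=\{w=0\}$. Thus
$$N(\rho^3)=\{([\Gamma],\zeta_3^{-1})\},\qquad N(\rho^{-3})=\{([\Gamma],\zeta_3)\}.$$
These sets are distinct and non-empty, so $\alpha_9$, $\rho$ and $\rho^{-1}$ represent three different classes.

\emph{Order $15$.} The curve $x=0$ of $S_{15}$ has equation $w^2=z^3$ and is rational. We may therefore work in the chart $x=1$, where the surface is $w^2=z^3+y^5+1$. For $\theta=\theta_{\beta,\gamma}$ we have
$$\theta^6(w,y,z)=(w,\beta y,z),\qquad\theta^{10}(w,y,z)=(w,y,\gamma z).$$
The fixed loci are the curves $\Gamma_1=\{y=0,\ w^2=z^3+1\}$ and $\Gamma_2=\{z=0,\ w^2=y^5+1\}$, of genus $1$ and $2$. Thus
$$N(\theta^6)=\{([\Gamma_1],\beta)\},\qquad N(\theta^{10})=\{([\Gamma_2],\gamma)\}.$$
So $\theta$ is not conjugate to $\alpha_{15}$, and its conjugacy class determines $(\beta,\gamma)$. This gives $1+8=9$ classes.
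\end{proof}

\end{document}
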